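\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{bbm}
\usepackage{a4wide}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\bone}{\boldsymbol{1}}
\newcommand{\bS}{\bar{S}}
\newcommand{\bQ}{\bar{Q}}
\newcommand{\bM}{\bar{M}}
\newcommand{\gr}{\mathrm{gr}}
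\newcommand{\osc}{\mathrm{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\exend}{\hfill$\Diamond$}

\begin{document}

\title[Markov embedding for countably many states]
{The Markov embedding problem\\[2mm] for countably many states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Chung asked which Markov matrices on a countable state space belong
  to a chain in continuous time. We show that no Borel criterion can
  answer this question. The embeddable matrices form a complete
  analytic set, even among those that are strictly positive, uniformly
  ergodic and infinitely divisible. For irreducible matrices, this
  complexity requires the presence of equal rows. When the rows are
  distinct, we derive a necessary and sufficient criterion, which
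  reduces to Kingman's condition of infinite divisibility in the
  positive recurrent case.
\end{abstract}

\maketitle

\section{Introduction}

Many stochastic models exist in two versions, one with discrete
generations and one in continuous time. The two are compatible when
the transition matrix of the former is the time-one element of a
Markov semigroup, and deciding whether this is so is the \emph{Markov
embedding problem}. For finitely many states, it originates with
Elfving \cite{Elfving}. Kingman \cite{King} proved that a finite
Markov matrix is embeddable precisely when it is non-singular and has
Markov roots of all orders. Explicit answers are known for up to four
states and for matrices with simple spectrum \cite{CFR,BS}, while the
problem is NP-hard when the dimension is allowed to grow \cite{CEW}.
Recently, Baake, Baake and Sumner \cite{BBS} treated the partitioning
processes of recombination. They point out that Kingman's condition is
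hard to use, and look for criteria that can be read off from the
transition probabilities.

Models for populations or queues usually have infinitely many states,
and countable chains are the setting in which Chung \cite{Chung} posed
the problem; compare \cite{Run}. Much less is known here. There are
results for special families, such as branching processes \cite{KM}.
Kingman noticed that his theorem fails for the shift on $\QQ$, and
Eisner and Radl \cite{ER} derived necessary conditions, mainly on the
pattern of zero entries. The recent solution of the Markov group
conjecture, see \cite{Greg} and references therein, shows that a
matrix that is invertible on $\ell^1$ can only be embedded with a
bounded generator. We are not aware of any characterisation of the
embeddable matrices, or of a proof that none can exist.

Our main result is such a proof. Any condition that is built from the
matrix entries by countably many arithmetic operations, comparisons,
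limits and quantifiers over countable sets defines a Borel set. We
show that the set of embeddable matrices is complete analytic, and
hence \emph{not} Borel (Theorem~\ref{thm:main}). This is a negative
answer of the kind given in \cite{FRW} to the isomorphism problem of
ergodic theory. It holds within the strictly positive, uniformly
ergodic and infinitely divisible matrices, and it does not depend on
whether explosions or instantaneous states are admitted. We also
locate the difficulty. For irreducible matrices with pairwise distinct
rows, embeddability \emph{is} a Borel property, and is characterised
by a variant of Kingman's condition (Theorem~\ref{thm:criterion}).
\smallskip

We proceed in the following order. Section~\ref{sec:prelim} fixes the
notation and recalls what we need about Markov semigroups and analytic
sets. Matrices with distinct rows are treated in
Section~\ref{sec:distinct}. The next two sections provide the two
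ingredients of the main result. In Section~\ref{sec:clocks}, we
construct signed generators whose semigroups vanish after a finite
time, which is the mechanism that lets two rows become equal. In
Section~\ref{sec:switch}, we construct a Markov matrix whose
embeddings encode the orientations of a given tree. These are combined
in Section~\ref{sec:general}, which results in a matrix that is
embeddable if and only if the tree has an infinite branch.

\section{Notation and background}\label{sec:prelim}

\subsection{Markov embedding}

Let $S$ be a countable set. We write $M(x,y)$ for the entries of a
matrix on $S$ and $M|_F$ for its restriction to $F\times F$. Further,
$\one$ is the identity matrix, $\delta_x$ the unit row vector at $x$,
$\bone$ the column vector of ones, and $1_A$ the indicator of
$A\subseteq S$, viewed as a column vector, with $1_x = 1_{\{x\}}$.
Matrices act on row vectors in $\ell^1$ and on column vectors in
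$\ell^\infty$, in both cases with norm
$\|M\| = \sup_x \sum_y |M(x,y)|$.

The set $\cM(S)$ of Markov matrices is a Polish space under entrywise
convergence. By Scheff\'{e}'s lemma, this is the same as
$\ell^1$-convergence of each row. Consequently, multiplication is
jointly continuous on $\cM(S)$, and a family in $\cM(S)$ is relatively
compact when, for each $x\in S$, its rows with index $x$ are tight.

A \emph{Markov semigroup} is a family $(P_t)_{t\geq 0}$ in $\cM(S)$
with $P_{s+t}=P_sP_t$ and $\lim_{t\searrow 0}P_t = P_0=\one$. Since
\begin{equation}\label{eq:cont}
  \| \delta_x (P_{t+h}-P_t) \|_1 \, \leq \, 2 \bigl(1-P_h(x,x)\bigr),
\end{equation}
its rows are uniformly continuous in $t$. For the same reason, a
family with these properties that is only defined for rational $t$
extends to a Markov semigroup. We call $M$ \emph{embeddable} if
$M=P_1$ for some Markov semigroup, and \emph{infinitely divisible} if
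it has an $n$-th root in $\cM(S)$ for all $n\in\NN=\{1,2,\ldots\}$.
Our point of reference is \cite[Prop.~7]{King}.

\begin{fact}[Kingman]\label{fact:King}
  A finite Markov matrix is embeddable if and only if it is
  non-singular and infinitely divisible. \qed
\end{fact}

A \emph{Markov generator} is a real matrix $Q$ with non-negative
off-diagonal entries and zero row sums. If the row sums are merely
non-positive, we speak of a \emph{sub-Markov generator}. A Markov
generator is \emph{regular} when its chain does not explode. The
transition matrices of the chain then form a Markov semigroup, which
we denote by $\ee^{tQ}$. For finite $F$, the matrix $\exp(tQ|_F)$
describes the paths that stay in $F$, which gives the following; see
\cite[Ch.~2]{And}.

\begin{fact}\label{fact:trunc}
  Let\/ $Q$ be a Markov generator, and let\/ $F_d$ be finite sets that
  increase to\/ $S$. Then, $\exp(tQ|_{F_d})$ converges entrywise to
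  the transition matrix of the chain that is killed at its explosion
  time. In particular, $Q$ is regular if and only if the limit is
  Markov for all\/ $t\geq 0$. \qed
\end{fact}

\subsection{Trees and analytic sets}

A subset $A$ of a Polish space $X$ is \emph{analytic} if it is the
projection of a Borel subset of $X\times X'$ for some Polish space
$X'$. It is \emph{complete analytic} if, in addition, every analytic
subset of $\NN^{\NN}$ is the preimage of $A$ under a continuous map.
Such a set is never Borel; see \cite{Kechris} for background.

Let $\cW$ be the set of finite words over the alphabet $\NN$, and
$\cE\subset\cW$ the set of non-empty words. We view $e\in\cE$ as an
\emph{edge} with the two endpoints $e^+=e$ and $e^-$, where $e^-$ is
obtained from $e$ by deleting the last letter. A \emph{tree} is a set
$T\subseteq\cW$ that contains the empty word, and contains $e^-$ along
with each $e\in T\cap\cE$. The trees form a closed subset of
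$\{0,1\}^{\cW}$. A tree is \emph{ill-founded} if it has an infinite
branch, that is, if it contains all prefixes of some infinite word. We
use \cite[Thm.~27.1]{Kechris}.

\begin{fact}\label{fact:trees}
  The set of ill-founded trees is complete analytic. \qed
\end{fact}

An \emph{orientation} is an element $\sigma\in\{+,-\}^{\cE}$. We say
that $\sigma$ \emph{assigns} the edge $e$ to its endpoint
$e^{\sigma_e}$.

\begin{lemma}\label{lem:orient}
  A tree\/ $T$ is ill-founded if and only if some orientation assigns
  at least one edge from\/ $T\cap\cE$ to every\/ $v\in T$.
\end{lemma}

\begin{proof}
  Given an infinite branch, set $\sigma_e=-$ for its edges and
  $\sigma_e=+$ for all others. Conversely, let $\sigma$ be as stated.
  The empty word receives an edge that leads to one of its children.
  This child cannot receive the same edge, so it receives an edge that
  leads to one of its own children. Continuing in this way produces an
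  infinite branch.
\end{proof}

\section{Markov matrices with distinct rows}\label{sec:distinct}

We begin with the positive part. It rests on a compactness argument,
in the spirit of \cite{King} and of the embedding theory for
probability measures on groups \cite[Ch.~III]{Heyer}.

\begin{lemma}\label{lem:germ}
  Let\/ $M\in\cM(S)$ have pairwise distinct rows and no zero column.
  Let\/ $P_r\in\cM(S)$ be given for rational\/ $r\geq 0$, with\/
  $P_0=\one$, $P_1=M$ and\/ $P_{r+s}=P_rP_s$, and assume that\/
  $\{P_r : r\leq 1\}$ is relatively compact. Then, the set\/ $\cG$ of
  limit points of\/ $P_r$ as\/ $r\searrow 0$ consists of permutation
  matrices that commute with\/ $M$. If every state lies in a finite\/
  $\cG$-invariant set, $M$ is embeddable.
\end{lemma}

\begin{proof}
  The set $\cG$ is a compact semigroup whose elements commute with
  $M$. Each element $g=\lim_k P_{r_k}$ has an $n$-th root in $\cG$,
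  namely any limit point of $P_{r_k/n}$.

  Let $E\in\cG$ be idempotent. Passing to a limit in
  $M=P_rP_{1-r}=P_{1-r}P_r$ shows $EM=M=ME$, so $E$ has no zero
  column. Each row of $E$ is a stationary distribution for $E$, whence
  all states are recurrent for $E$. Within a communicating class of
  $E$, the rows then agree, because the class carries only one
  stationary distribution. Since $M=EM$ has distinct rows, all classes
  are singletons, and $E=\one$.

  For $g\in\cG$, the closure of $\{g^k : k\in\NN\}$ is a compact
  semigroup. It thus contains an idempotent, which must be $\one$. If
  $g^{k_m}\to\one$, any limit point $h$ of $g^{k_m-1}$ is a Markov
  matrix with $gh=hg=\one$. Here, $g(x,y)>0$ forces
  $\delta_y h=\delta_x$, and then $\delta_x g=\delta_y$. So, $g$ is a
  permutation matrix.

  Finally, $g$ is trivial on any $\cG$-invariant set with $m<\infty$
  elements, because it is an $m!$-th power in $\cG$. Under the last
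  assumption, we thus have $\cG=\{\one\}$, which means $P_r\to\one$ as
  $r\searrow 0$. By \eqref{eq:cont}, the family extends to a Markov
  semigroup.
\end{proof}

It remains to prevent the escape of mass to infinity at intermediate
times. For this, it is enough to control a single state.

\begin{theorem}\label{thm:criterion}
  Let\/ $M\in\cM(S)$ have pairwise distinct rows, and let\/ $o\in S$
  be such that every state is accessible from\/ $o$. Then, the
  following statements are equivalent.
\begin{enumerate}\itemsep=2pt
\item $M$ is embeddable.
\item There is a\/ $\vartheta>0$ such that, for every\/ $n\in\NN$, one
  has\/ $M=R^n$ for some\/ $R\in\cM(S)$ with\/
  $R^k(o,o)\geq\vartheta$ for all\/ $1\leq k\leq n$.
\item There are a\/ $\vartheta>0$ and Markov generators\/ $Q_n$, each
  with finitely many non-zero entries, such that\/ $\ee^{Q_n}\to M$
  and\/ $\ee^{tQ_n}(o,o)\geq\vartheta$ for all\/ $n$ and all\/
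  $t\in[0,1]$.
\end{enumerate}
  In particular, the embeddable matrices form a relative\/
  $F_\sigma$-set within the irreducible Markov matrices with pairwise
  distinct rows.
\end{theorem}

\begin{proof}
  Let $M=P_1$ be embeddable. The function $t\mapsto P_t(o,o)$ is
  continuous, and it is positive due to $P_t(o,o)\geq P_{t/n}(o,o)^n$.
  So, (2) holds with $R=P_{1/n}$. Next, by Hille's exponential formula
  \cite{HP}, $\exp\bigl(t(P_h-\one)/h\bigr)$ converges to $P_t$ as
  $h\searrow 0$, strongly on $\ell^1$ and uniformly for $t\in[0,1]$.
  A semigroup with bounded generator is approximated in the same sense
  when one keeps only the jumps within a large finite set. This
  gives (3).

  Now, assume (2) or (3). For each $n$, we then have a semigroup
  $P^{(n)}_r$ in $\cM(S)$, indexed by the non-negative multiples of
  $1/n!$, such that $P^{(n)}_1\to M$ and
  $P^{(n)}_r(o,o)\geq\vartheta$ for $r\leq 1$. In particular,
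  $M(o,o)>0$, and $M$ has no zero column. Given $x\in S$, choose
  $\ell$ with $M^\ell(o,x)>0$. For $r\leq 1$ and $y\in S$, we have
\[
  \vartheta \, P^{(n)}_{\ell}(o,x) \, P^{(n)}_r(x,y) \, \leq \,
  P^{(n)}_{1-r}(o,o) \, P^{(n)}_{\ell}(o,x) \, P^{(n)}_r(x,y)
  \, \leq \, P^{(n)}_{\ell+1}(o,y) .
\]
  The right-hand side converges in $\ell^1$ as a function of $y$, and
  $P^{(n)}_\ell(o,x)\to M^\ell(o,x)$, so the rows $\delta_xP^{(n)}_r$
  are tight. Along a diagonal subsequence, we obtain limits
  $P_r\in\cM(S)$ for all rational $r\geq 0$. They form a semigroup
  with $P_1=M$, and satisfy
\[
  P_r(o,o) \, \geq \, \vartheta \quad\text{and}\quad
  P_r(x,y) \, \leq \, \frac{M^{\ell+1}(o,y)}{\vartheta\, M^\ell(o,x)}
  \qquad \text{for } r\leq 1 .
\]
  Thus, Lemma~\ref{lem:germ} applies. Each $g\in\cG$ fixes $o$,
  because $g(o,o)\geq\vartheta$, and hence also fixes the probability
  vector $\delta_oM^\ell$. The set
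  $\{y : M^\ell(o,y)=M^\ell(o,x)\}$ is therefore $\cG$-invariant. It
  is finite and contains $x$, which proves (1).

  The last claim holds because (3), for fixed $\vartheta=1/k$, defines
  a closed subset of $\cM(S)$.
\end{proof}

In two important situations, the bound on the return probabilities can
be dropped.

\begin{coro}\label{coro:King}
  Let\/ $M$ and\/ $o$ be as in Theorem~$\ref{thm:criterion}$, and
  assume one of the following.
\begin{enumerate}\itemsep=2pt
\item[(a)] $M$ is irreducible and positive recurrent.
\item[(b)] $M(o,o)>0$, while\/ $M(x,o)=0$ for all\/ $x\ne o$.
\end{enumerate}
  Then, $M$ is embeddable if and only if it is infinitely divisible.
\end{coro}

\begin{proof}
  Only sufficiency needs an argument. In case (a), every Markov root
  of $M$ commutes with $M$, and thus preserves its unique stationary
  distribution $p$. The Markov matrices $R$ with $pR=p$ form a compact
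  set, as they satisfy $R(x,y)\leq p(y)/p(x)$. Starting from the
  $n!$-th roots, a diagonal argument yields a rational semigroup
  within this set. Now, Lemma~\ref{lem:germ} applies, with the level
  sets of $p$ as the finite invariant sets.

  In case (b), let $R^n=M$, and suppose that $R(x,o)>0$ for some
  $x\ne o$. If $M^\ell(o,x)>0$, the graph of $R$ has closed paths
  through $o$ of the coprime lengths $n$ and $\ell n+1$. Hence,
  $R^m(o,o)>0$ for all large $m$, and $M^k(x,o)>0$ for large $k$,
  which contradicts (b). Consequently,
  $R^k(o,o)=R(o,o)^k\geq M(o,o)$ for $k\leq n$, and condition (2) of
  Theorem~\ref{thm:criterion} holds.
\end{proof}

Case (b) covers all matrices with positive diagonal that are
triangular with respect to a countable partial order, once they are
restricted to the states that can be reached from $o$. Their rows are
automatically distinct. The non-singular recombination matrices of
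\cite{BBS} are finite examples of this kind.

\begin{remark}
  In general, the bound cannot be dropped, even if $M$ is strictly
  positive and invertible. To see this, we perturb Kingman's example
  \cite[p.~24]{King}. Let $S=\QQ$, let $K$ be the matrix of a random
  walk whose step distribution has full support, and let $M$ be the
  product of $\exp\bigl((K-\one)/10\bigr)$ with the shift
  $x\mapsto x+1$. Then, $M$ is infinitely divisible, with
  $M(x,x+1)\geq 9/10$ for all $x$. If $M=P_1$ were embeddable, we
  would have $P_s(0,0)=1/2$ for some $s\in(0,1)$. Now,
  $M=P_sP_{1-s}$ gives $P_{1-s}(0,1)\geq 4/5$, and $M=P_{1-s}P_s$ then
  gives $P_s(1,1)\geq 7/8$. Thus, $(MP_s)(0,1)\geq 63/80$, whereas
  $(P_sM)(0,1)\leq 1/2+1/10$, which is impossible. \exend
\end{remark}

A finite embeddable matrix is non-singular and so has distinct rows.
Our next task is to understand how this can fail for infinitely many
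states.

\section{Signed generators with finite extinction time}\label{sec:clocks}

The difference of two rows of $P_t$ is a signed vector. If it is to
vanish at $t=1$, we need a signed dynamics that dies out in finite
time and can be dominated by a Markov chain. The relevant quantity for
the domination of a real matrix $D$ is
\[
  \gr(D) \, \defeq \, \sup_x \Bigl( D(x,x)+\sum_{y\ne x}|D(x,y)| \Bigr).
\]

\begin{definition}\label{def:clock}
  Let $q\in\NN$ and $\tau\in[0,1]$. A \emph{clock} of type $(q,\tau)$
  consists of a countable set $X=\{*\}\sqcup H$, finite sets
  $\{*\}=X_0\subset X_1\subset\cdots$ with union $X$, and a real
  matrix $G=\left(\begin{smallmatrix} 0 & a \\ b & D
  \end{smallmatrix}\right)$ on $\{*\}\sqcup H$, with the following
  properties.
\begin{enumerate}\itemsep=2pt
\item[(G1)] One has $\|a\|_1\leq 1$, $\|b\|_\infty\leq\ee^{-q\tau}$
  and $\gr(D)\leq q$.
\item[(G2)] For all $d\geq 0$ and $x\in X_d$, one has
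  $\sum_{y\notin X_d}|G(x,y)|\leq 2$.
\item[(G3)] For $t>\tau+q^{-1/2}$, the matrices $G_d\defeq G|_{X_d}$
  satisfy $\exp(tG_d)\to 0$ entrywise as $d\to\infty$.
\end{enumerate}
  We call $*$ the \emph{head} of the clock.
\end{definition}

So, the entire dynamics dies out shortly after time $\tau$, although
the head is only weakly coupled to the rest. We shall construct clocks
for all $q\geq q_0$ and $\tau\in[0,1]$ at once. Here, $q_0\geq 5$ is
an absolute constant, chosen so large that the elementary inequalities
in $q$ below hold for all $q\geq q_0$ and all $\tau\in[0,1]$.

The idea is to make $G_d$ similar to the generator of a killed chain
whose lifetime exceeds $t$ only with small probability. As in the
classic method of stages, compare \cite{KingRP}, we produce an almost
deterministic delay from many fast steps. The exponential tails of the
holding times are then cut off recursively, by means of faster clocks.

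\subsection{Recursive construction}

Given $(q,\tau)$, we set
\begin{gather*}
  \beta=\lfloor q/3\rfloor, \qquad q'=q+\beta-2, \qquad
  q''=q^4, \qquad \tau''=q^{-1}+q^{-2}, \\
  N=q^6, \qquad r=q^7, \qquad
  n=\lceil q\tau+10\log q\rceil, \qquad \theta=1-q^{-3}.
\end{gather*}
Note that $n\leq 2q$ and $q',q''\geq 5q/4$. We define the matrices
$G_d=G_d(q,\tau)$ by induction on $d$, starting from $G_0=(0)$. Write
$G'=G_d(q',0)$ and $G''=G_d(q'',\tau'')$, and mark their blocks and
index sets by primes in the same way.

Let $Y=\{0,\ldots,nN-1\}\times X''$, whose first coordinate we call
the \emph{counter}. With the elementary matrices $E_{i,j}$, we define
a matrix on $Y$ by
\[
  L \, = \, \one\otimes(G''-r\one)
  + r\sum_{j=1}^{nN-1}E_{j-1,j}\otimes J_j , \qquad
  J_j \, = \, \begin{cases} 1_*\delta_* , & \text{if } N \mid j, \\
  \one , & \text{otherwise}. \end{cases}
\]
Let $c$ be the indicator of the states $(j,*)\in Y$, and put
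$u=\delta_{(0,*)}$. On $X_{d+1}\defeq\{*\}\sqcup H'\sqcup Y$, consider
\[
  \widetilde{G} \, = \begin{pmatrix}
  -\beta & a' & \beta u \\ b' & D'-\beta\one & -b'u \\ 0 & 0 & L
  \end{pmatrix} \quad\text{and}\quad
  U \, = \begin{pmatrix} 1 & 0 & 0 \\ 0 & \one & 0 \\ c & 0 & \one
  \end{pmatrix}.
\]
Using $uc=1$, one finds
\begin{equation}\label{eq:Ghat}
  \widehat{G} \, \defeq \, U^{-1}\widetilde{G}\,U \, = \begin{pmatrix}
  0 & a' & \beta u \\ 0 & D'-\beta\one & -b'u \\
  Lc & -ca' & L-\beta cu \end{pmatrix}.
\end{equation}
Finally, we introduce weights by $w(*)=q$, by $w=1$ on $H'$, and by
\[
  w(j,*) \, = \, 1+(1+1/N)^j \quad\text{and}\quad
  w(j,h) \, = \, \theta^{\,j \bmod N} \quad\text{for } h\in H'' .
\]
With $W=\mathrm{diag}(w)$, we set $G_{d+1}=W^{-1}\widehat{G}\,W$, which
has the entries $\widehat{G}(x,y)\,w(y)/w(x)$.

The vector $Lc$ has the entry $b''(h)$ at $(j,h)$, the entry $-r$ at
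$(nN-1,*)$, and vanishes otherwise. It is thus clear by induction that
$X_d\subset X_{d+1}$ and $G_d=G_{d+1}|_{X_d}$. So, the $G_d$ are the
restrictions of a single matrix $G$ on $X=\bigcup_d X_d$, and these
infinite matrices obey the same recursion.

\begin{lemma}\label{lem:estimates}
  The matrix\/ $G$ satisfies \textup{(G1)} and \textup{(G2)}.
\end{lemma}

\begin{proof}
  It suffices to verify (G1) for $G_{d+1}$, assuming it for $G'$ and
  $G''$. Since $w(0,*)=2$, we have $\|a\|_1\leq(1+2\beta)/q\leq 1$.
  Next, $q''\tau''=q^3+q^2$ and $-N\log\theta\leq q^3+1$ imply
\begin{equation}\label{eq:small}
  |b''(h)|/w(j,h) \, \leq \, \ee^{-q''\tau''}\theta^{-N}
  \, \leq \, \ee^{1-q^2},
\end{equation}
  while $\log(1+1/N)\geq 1/(N+1)$ gives $w(nN-1,*)\geq\ee^{n-1}$.
  Consequently,
\[
  \|b\|_\infty \, \leq \, \max\bigl\{ q\,\ee^{1-q^2},\,
  q^8\ee^{1-n}\bigr\} \, \leq \, \ee^{-q\tau}.
\]
  To bound $\gr(D)$, we go through the three kinds of rows in
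  \eqref{eq:Ghat}. A row in $H'$ contributes at most
  $q'-\beta+2=q$. For the row $(j,*)$, the contribution multiplied by
  $w(j,*)$ is at most
\[
  \frac{r}{N}\,(1+1/N)^j+\|a''\|_1+\|a'\|_1+2\beta
  \, \leq \, q\,(1+1/N)^j+q \, = \, q\,w(j,*),
\]
  where the first term bounds the combined effect of the diagonal
  entry and of the step of the counter. For the row $(j,h)$, we use
  $r(1-\theta)=q''$ and $w(j,*)\leq 1+\ee^{2q}$ together with
  \eqref{eq:small}, and get a contribution of at most
  $q''-r+r\theta+\ee^{1-q^2}(1+\ee^{2q})\leq 1$. This proves (G1).

  We show (G2) by induction on $d$, for all types simultaneously. For
  $x=*$, it follows from $\|a\|_1\leq 1$. From $x=(j,*)$, the set
  $X_d$ can only be left via the entries that stem from $a'$ and
  $a''$, and the weights do not enlarge them. From $x\in H'$ or
  $x=(j,h)$, it can only be left via entries of $D'$ or $D''$,
  respectively. These are not changed by the weights, so the induction
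  hypothesis applies.
\end{proof}

\subsection{Extinction}

We now identify the killed chain that is hidden in $G_d$.

\begin{lemma}\label{lem:similar}
  One has\/ $G_d=V_d\,Q_dV_d^{-1}$ with a sub-Markov generator\/ $Q_d$
  on\/ $X_d$, where
\begin{equation}\label{eq:norm}
  \delta_*V_d \, = \, \delta_* \quad\text{and}\quad
  V_d^{-1}1_* \, = \, \bone .
\end{equation}
  For each fixed\/ $x\in X$, the norms\/ $\|\delta_xV_d\|_1$ and\/
  $\|V_d^{-1}1_x\|_\infty$ remain bounded as\/ $d\to\infty$.
\end{lemma}

\begin{proof}
  Start with $V_0=(1)$ and $Q_0=(0)$. Let $V',Q'$ and $V'',Q''$ belong
  to $G'$ and $G''$, and define
\[
  V \, = \, V'\oplus(\one\otimes V''), \qquad
  Q_{d+1} \, = \, V^{-1}\widetilde{G}\,V, \qquad
  V_{d+1} \, = \, q\,W^{-1}U^{-1}V .
\]
  Then, $G_{d+1}=V_{d+1}Q_{d+1}V_{d+1}^{-1}$. The block of $Q_{d+1}$
  on $X'$ is $Q'-\beta\one$. The block of $\widetilde{G}$ from $X'$ to
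  $Y$ equals $-(G'-\beta\one)1_*u$, which becomes
  $-(Q'-\beta\one)\bone u$ by \eqref{eq:norm}. Within $L$, the matrix
  $G''$ is replaced by $Q''$, and $1_*\delta_*$ by $\bone\delta_*$.

  Therefore, $Q_{d+1}$ is the sub-Markov generator of the following
  process. In an \emph{initial phase}, it runs on $X'$ according to
  $Q'-\beta\one$. At the moment when it would be killed, it jumps to
  $(0,*)$ instead. From then on, the counter advances at rate $r$,
  while the second coordinate moves according to $Q''$ and is reset to
  $*$ whenever the counter reaches a multiple of $N$. This divides the
  passage through $Y$ into $n$ \emph{rounds}. The process is killed
  when its second coordinate is, or when the counter reaches $nN$.

  Property \eqref{eq:norm} is inherited, since
  $\delta_*V_{d+1}=\delta_*V=\delta_*$ and
  $V_{d+1}^{-1}1_*=V^{-1}(1_*+c)=\bone$, with $c$ extended by $0$
  outside $Y$. For $x\ne *$, we have
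\[
  \delta_xV_{d+1} \, = \, \frac{q}{w(x)}\bigl(\delta_xV-c(x)\delta_*\bigr)
  \quad\text{and}\quad
  V_{d+1}^{-1}1_x \, = \, \frac{w(x)}{q}\,V^{-1}1_x .
\]
  As $w(x)$ does not depend on $d$, the last claim follows by
  induction on the least $m$ with $x\in X_m$, again for all types
  simultaneously.
\end{proof}

\begin{prop}\label{prop:clock}
  For every integer\/ $q\geq q_0$ and every\/ $\tau\in[0,1]$, there is
  a clock of type\/ $(q,\tau)$.
\end{prop}

\begin{proof}
  Only (G3) is left. For $d\geq 1$, we claim that the lifetime under
  $Q_d$, from any initial state, is stochastically dominated by one
  finite sum of independent exponential variables that has mean at
  most $\tau+q^{-1/2}$, and in which all rates are at least
  $\lambda_d=(5/4)^{d-1}q/4$.

  For $d=1$, we take one variable of rate $\beta$ and $nN$ variables
  of rate $r$. Their sum has mean
  $1/\beta+n/q\leq\tau+(10\log q+5)/q$, as required. For the step from
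  $d$ to $d+1$, note that the initial phase ends no later than the
  lifetime of the $Q'$-chain, and each round no later than that of the
  $Q''$-chain. By the strong Markov property, we may add up $n+1$
  independent sums provided by the induction hypothesis. The rates are
  at least $\lambda_{d+1}$ because $q',q''\geq 5q/4$, and the mean is
  at most
\[
  (q')^{-1/2}+n\bigl(\tau''+q^{-2}\bigr) \, \leq \,
  \tfrac{9}{10}\,q^{-1/2}+\tau+\frac{10\log q+5}{q}
  \, \leq \, \tau+q^{-1/2}.
\]
  This proves the claim.

  The dominating sum has variance at most $2/\lambda_d$, which tends
  to $0$. For $t>\tau+q^{-1/2}$, Chebyshev's inequality thus gives
  $\|\exp(tQ_d)\|\to 0$. By Lemma~\ref{lem:similar}, every entry
  $\delta_xV_d\exp(tQ_d)V_d^{-1}1_y$ of $\exp(tG_d)$ then tends to $0$
  as well.
\end{proof}

\section{Multiple embeddings and orientations}\label{sec:switch}

Speakman \cite{Speak} found two chains on three states with the same
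transition matrix at time one. They belong to different branches of
the matrix logarithm, and such branches are also what encodes the
Boolean variables in \cite{CEW}. Here, we attach one cycle of length
three to each edge, in such a way that the branch decides which of the
two endpoints can be reached directly from a distinguished state
$\rho$. Throughout this section, a tree $T$ is fixed.

\subsection{The generators}

The state space, which does not depend on $T$, is
\[
  \bS \, = \, \{\rho,\rho'\}\sqcup\cW\sqcup\bigsqcup_{e\in\cE}C_e ,
  \qquad C_e \, = \, \{e\}\times\ZZ/3\ZZ .
\]
Choose a strictly positive probability vector $p$ on $\bS$ with
$p(\rho)=p(\rho')=1/4$ that has a constant value $p_e$ on each $C_e$,
and pairwise distinct numbers $\alpha_e\in[9,10]$, all independently
of $T$. Put $\eta=1/20$ and $\omega=\ee^{2\pi\ii/3}$, together with
\[
  \mu_e^+=-\alpha_e+\frac{\pi\ii}{2}, \quad
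  \mu_e^-=-\alpha_e-\frac{3\pi\ii}{2}, \quad
  \zeta_e=-\frac{1}{4\alpha_e}-\frac{\ii}{2\pi}, \quad
  \varepsilon_e=\frac{\eta\,p_e\,p(e^+)\,p(e^-)}{100}.
\]
Then, $2\Re(\mu_e^\pm\zeta_e)=\pm1$, while $|\mu_e^\pm|\leq 12$ and
$|\zeta_e|\leq 1/2$. We define column vectors $f_e$ and row vectors
$g_e$ by
\begin{align*}
  f_e(e,k) & = \omega^k, &
  f_e(\rho) & = -f_e(\rho') = \varepsilon_e , \\
  g_e(e,k) & = \omega^{-k}/3, &
  g_e(e^+) & = -g_e(e^-) = \varepsilon_e\zeta_e 1_T(e),
\end{align*}
with all other entries being $0$. They satisfy $g_ef_e=1$ and
$g_ef_{e'}=0$ for $e\ne e'$, as well as $g_e\overline{f_{e'}}=0$ and
$g_e\bone=0$ for all $e,e'$.

Next, we need a Markov matrix $K$. Its rows at the words $v\in\cW$ are
all equal to $\frac12(\delta_\rho+\delta_{\rho'})$, and its rows at
$\rho'$ and at the states of the $C_e$ are all equal to $p$. The row
at $\rho$ agrees with $p$ on the $C_e$ and on $\cW\setminus T$, has
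the entries
\[
  K(\rho,v) \, = \, \frac{1}{\eta}
  \sum_{\substack{e\in T\cap\cE \\ v\in\{e^+,\,e^-\}}}\varepsilon_e^2
  \, \leq \, p(v) \qquad\text{for } v\in T,
\]
and distributes the remaining mass equally between $\rho$ and $\rho'$.
From the symmetries of the rows, we get $Kf_e=0$ and $g_eK=0$. Also,
$K(x,\rho)\geq 1/4$ holds for all $x$. For an orientation $\sigma$, we
now set
\begin{equation}\label{eq:Qbar}
  \bQ^\sigma \, = \, \eta\,(K-\one)
  + \sum_{e\in\cE}2\Re\bigl(\mu_e^{\sigma_e}f_e\,g_e\bigr).
\end{equation}

This matrix has zero row sums, and we need to check the signs of its
entries. For $\mu=-\alpha+\ii\gamma$ and distinct $x,y\in C_e$, one
has
\begin{equation}\label{eq:cycle}
  2\Re\bigl(\mu\,f_e(x)\,g_e(y)\bigr) \, = \,
  \tfrac13\bigl(\alpha\pm\sqrt{3}\,\gamma\bigr),
\end{equation}
where both signs occur. For $\mu=\mu_e^\pm$, this is positive, since
$3\sqrt{3}\,\pi/2<9$. Outside $C_e\times C_e$, the entries of the
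summand for $e$ have modulus at most $24\,\varepsilon_e$, and it
affects the column $y$ only if $y\in C_e\cup\{e^+,e^-\}$. So, every
off-diagonal entry of the sum in column $y$ is at least
$-\eta\,p(y)/4$. This shows $\bQ^\sigma(x,y)>0$ whenever $x\ne y$ and
$K(x,y)\geq p(y)$. The remaining off-diagonal entries are covered by
\begin{align}
  \delta_v\bQ^\sigma \, & = \,
  \tfrac{\eta}{2}(\delta_\rho+\delta_{\rho'})-\eta\,\delta_v
  && \text{for } v\in\cW, \label{eq:rows} \\[1mm]
  \bQ^\sigma(\rho,v) \, & = \,
  2\sum_{\substack{e\in T\cap\cE \\ e^{\sigma_e}=v}}\varepsilon_e^2
  && \text{for } v\in T, \label{eq:gate}
\end{align}
where \eqref{eq:gate} follows from $2\Re(\mu_e^\pm\zeta_e)=\pm1$.
Thus, $\bQ^\sigma$ is a Markov generator. It is irreducible, because
$\rho'$ communicates directly with every state. Its diagonal entries
are at least $-7$, so $\|\bQ^\sigma\|\leq 14$.

The matrix $\Pi=\sum_e 2\Re(f_e\,g_e)$ is a bounded projection on the
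complex space $\ell^\infty(\bS)$ that commutes with $\bQ^\sigma$. On
$\ker\Pi$, which is the common kernel of all $g_e$ and
$\overline{g_e}$, the generator acts as $\eta(K-\one)$. The range of
$\Pi$ consists of the pointwise sums of multiples of the $f_e$ and
$\overline{f_e}$ with bounded coefficients. On it, $\bQ^\sigma$ is
diagonal, with $\bQ^\sigma f_e=(\mu_e^{\sigma_e}-\eta)f_e$. Observing
$\mu_e^+-\mu_e^-=2\pi\ii$ and $1_\rho\in\ker\Pi$, and combining
\eqref{eq:gate} with Lemma~\ref{lem:orient}, we arrive at the
following.

\begin{lemma}\label{lem:switch}
  Each\/ $\bQ^\sigma$ is an irreducible Markov generator of norm at
  most\/ $14$. Neither the matrix\/ $\bM\defeq\exp(\bQ^\sigma)$ nor
  the vectors\/ $(\bQ^\sigma)^k1_\rho$ with\/ $k\geq 0$ depend on\/
  $\sigma$. The tree\/ $T$ is ill-founded if and only if there is a\/
  $\sigma$ with\/ $\bQ^\sigma(\rho,v)>0$ for all\/ $v\in\cW$. \qed
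\end{lemma}

\subsection{Determination of all embeddings}

It is essential that $\bM$ has no further embeddings, with bounded
generator or otherwise.

\begin{prop}\label{prop:rigid}
  If\/ $(P_t)_{t\geq0}$ is a Markov semigroup on\/ $\bS$ with\/
  $P_1=\bM$, there is an orientation\/ $\sigma$ such that\/
  $P_t=\exp(t\bQ^\sigma)$ for all\/ $t\geq 0$.
\end{prop}

\begin{proof}
  The spectrum of $\bM$ on $\ker\Pi$ lies in
  $\{|z|\geq\ee^{-2\eta}\}$, and that on the range of $\Pi$ lies in
  $\{|z|\leq\ee^{-9}\}$. So, $\Pi$ is a Riesz projection of $\bM$, and
  commutes with every $P_t$.

  We first consider $\ker\Pi$. Let us call the sets $C_e$ and the
  singletons of all other states \emph{cells}. If $\varphi\in\ker\Pi$
  is real with $\|\varphi\|_\infty\leq 1$, the relation
  $g_e\varphi=0$ gives
  $\bigl|\frac13\sum_k\omega^{-k}\varphi(e,k)\bigr|\leq\varepsilon_e$.
  Hence, $\varphi$ varies by at most $4\varepsilon_e\leq\eta$ on
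  $C_e$.

  Let $C$ be a cell, $x\in C$, and $u(s)=(P_s1_C)(x)$. We adapt a
  standard estimate for return probabilities; compare \cite{KingRP}.
  We have $u(1)\geq\ee^{-\eta}\geq1-\eta$. For a singleton, this
  follows from $\bQ^\sigma(x,x)\geq-\eta$, and for $C=C_e$ from
  $1_C\in\ker\Pi$. In both cases, $P_{1-s}1_C$ varies by at most
  $\eta$ on $C$. For $s\in[0,1]$, the identity $P_1=P_sP_{1-s}$ thus
  implies
\[
  1-\eta \, \leq \, u(s)\bigl(u(1-s)+\eta\bigr)+1-u(s),
\]
  and so $u(s)\bigl(1-u(1-s)\bigr)\leq2\eta$. If we add the same
  inequality with $s$ and $1-s$ interchanged, the left-hand side
  becomes a convex combination of $u(s)$ and $1-u(s)$. One of these
  two numbers is therefore at most $4\eta<1/2$. As $u$ is continuous
  with $u(0)=1$, we conclude that $u\geq1-4\eta$ on $[0,1]$.

  For $\varphi$ as above and $s\leq 1$, this gives
  $\|P_s\varphi-\varphi\|_\infty\leq9\eta$. So, $P_s-\one$ has norm at
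  most $18\eta<1$ on the complex space $\ker\Pi$, where the spectrum
  of $P_s$ thus lies in the open right half-plane. By the holomorphic
  functional calculus, $P_s$ is the principal square root of $P_{2s}$
  on this space. The same applies to $\exp\bigl(s\eta(K-\one)\bigr)$.
  The two semigroups agree on $\ker\Pi$ at time $1$, hence at all
  dyadic times, and then at all times by \eqref{eq:cont}.

  On the range of $\Pi$, the eigenvalues
  $\pm\ii\,\ee^{-\alpha_e-\eta}$ of $\bM$ are pairwise distinct. So,
  $P_tf_e$ is a multiple of $f_e$, and the factor is continuous and
  multiplicative in $t$. This means $P_tf_e=\ee^{t(\mu_e-\eta)}f_e$
  for some $\mu_e\in\mu_e^++2\pi\ii\ZZ$. For distinct $x,y\in C_e$, we
  decompose $1_y=(\one-\Pi)1_y+2\Re\bigl(g_e(y)f_e\bigr)$ and obtain
\[
  0 \, \leq \, \frac{\mathrm{d}}{\mathrm{d}t}P_t(x,y)\Big|_{t=0}
  \, = \, \eta\,p_e+2\Re\bigl(\mu_e\,f_e(x)\,g_e(y)\bigr).
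\]
  By \eqref{eq:cycle}, this forces $\sqrt3\,|\Im\mu_e|\leq10+3\eta$,
  which only leaves $\mu_e\in\{\mu_e^+,\mu_e^-\}$. These choices
  define $\sigma$. Now, $P_t$ and $\exp(t\bQ^\sigma)$ agree on all
  $f_e$ and $\overline{f_e}$, and thus on the range of $\Pi$ by
  bounded convergence.
\end{proof}

\section{The general case}\label{sec:general}

We now enlarge $\bS$ in two steps. First, the state $\rho$ is replaced
by a supply of clocks. Then, the words and the states of the clocks
are each split into two copies with equal rows. In an embedding, the
two copies of a word $v$ must become indistinguishable by time $1$. We
shall see that this is possible precisely when $v$ can be entered
directly from the clocks.

\subsection{Construction of the matrices}

Set $\kappa=15$ and $c_j=2^{-j-3}\eta$ for $j\in\NN$, and choose
integers $q_j\geq q_0$ with
\begin{equation}\label{eq:qj}
  \ee^{-q_j/2} \, \leq \, 2^{-j-2}c_j .
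\end{equation}
By Proposition~\ref{prop:clock}, there is a clock of type $(q_j,1/2)$
on a set $\{*_j\}\sqcup H_j$, with blocks $a_j,b_j,D_j$ and finite
sets $X^{(j)}_d$. Property (G3) applies to it with $t=1$. Let $\Omega$
be the disjoint union of all $\{*_j\}\sqcup H_j$, and fix a strictly
positive probability vector $\nu$ on $\Omega$ with
\begin{equation}\label{eq:nu}
  \nu(*_j) \, \geq \, 2^{-j-2} \quad\text{and}\quad
  \nu(h) \, \geq \, 2^{-j-2}\,|a_j(h)| \quad\text{for } h\in H_j .
\end{equation}
This is possible because the lower bounds add up to at most $1/2$.

Let $S_0=(\bS\setminus\{\rho\})\sqcup\Omega$. We write $[x]=\rho$ for
$x\in\Omega$, and $[x]=x$ for all other $x\in S_0$. Let $\Phi$ be the
$S_0\times\bS$ matrix with rows $\delta_x\Phi=\delta_{[x]}$, and
$\Lambda$ the $\bS\times S_0$ matrix with $\delta_\rho\Lambda=\nu$ and
$\delta_z\Lambda=\delta_z$ for $z\ne\rho$. Further, let $Z$ be the
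Markov generator on $S_0$ whose only off-diagonal entries are
\[
  Z(h,h') \, = \, |D_j(h,h')| \qquad
  \text{for distinct } h,h'\in H_j \text{ and } j\in\NN .
\]
This generator is regular. Indeed, by (G2), its chain leaves the
smallest set $X^{(j)}_d$ that contains its past at a rate of at most
$2$. In bounded time, it therefore visits only finitely many states.
None of these objects depends on $T$.

Given a tree $T$ and an orientation $\sigma$, consider the generator
\[
  A^\sigma \, = \, Z+\Phi\,(\bQ^\sigma+\kappa\one)\Lambda-\kappa\one .
\]
Its chain jumps according to the Markov matrix
$\Phi(\one+\bQ^\sigma/\kappa)\Lambda$ at the events of a Poisson
process of rate $\kappa$, and follows $Z$ in between. So, $A^\sigma$
is regular, and it is irreducible because $\bQ^\sigma$ is and $\nu$ is
positive. Since $Z$ does not change $[x]$, we have
\begin{equation}\label{eq:lump}
  \ee^{tA^\sigma}\Phi \, = \, \Phi\,\ee^{t\bQ^\sigma},
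\end{equation}
and a decomposition at the last Poisson event gives
\begin{equation}\label{eq:last}
  \ee^{A^\sigma} \, = \, \ee^{-\kappa}\ee^{Z}
  + \int_0^1 \ee^{-\kappa(1-t)}\,\Phi\,\ee^{t\bQ^\sigma}
  (\bQ^\sigma+\kappa\one)\,\Lambda\,\ee^{(1-t)Z}\,\mathrm{d}t .
\end{equation}
This matrix does not depend on $\sigma$. For the columns outside
$\Omega$, this follows from \eqref{eq:lump} and
Lemma~\ref{lem:switch}. For the columns in $\Omega$, the integrand in
\eqref{eq:last} involves $\sigma$ only via
$\ee^{t\bQ^\sigma}(\bQ^\sigma+\kappa\one)1_\rho$, to which
Lemma~\ref{lem:switch} applies as well.

Let $\Sigma=\cW\sqcup\Omega$ be the set of states to be split, and put
\[
  S \, = \, \bigl(\Sigma\times\{1,-1\}\bigr)\sqcup
  \bigl((S_0\setminus\Sigma)\times\{0\}\bigr).
\]
Write $m(y)=2$ for $y\in\Sigma$ and $m(y)=1$ otherwise. Given a matrix
$A$ on $S_0$ and a matrix $B$ on $\Sigma$, we define a matrix on $S$
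by
\[
  \langle A,B\rangle\bigl((x,s),(y,s')\bigr) \, = \,
  \frac{A(x,y)+ss'B(x,y)}{m(y)},
\]
where the second term is absent if $ss'=0$. One has
$\langle\one,\one\rangle=\one$ and, for bounded matrices,
\begin{equation}\label{eq:mult}
  \langle A,B\rangle\langle A',B'\rangle \, = \,
  \langle AA',BB'\rangle .
\end{equation}
This way of representing signed rates on a doubled state space is a
known device; see \cite{Voll}, and \cite{Greg} for a recent use. The
matrices we are after are
\[
  M_T \, \defeq \, \bigl\langle \ee^{A^\sigma},0\bigr\rangle
  \, \in \, \cM(S).
\]

\begin{lemma}\label{lem:MT}
  Each\/ $M_T$ is strictly positive, uniformly ergodic and infinitely
  divisible. The mapping\/ $T\mapsto M_T$ is continuous, even with
  respect to the matrix norm.
\end{lemma}

\begin{proof}
  Positivity follows from the irreducibility of $A^\sigma$, and
  $\langle\ee^{A^\sigma/n},0\rangle$ is an $n$-th Markov root by
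  \eqref{eq:mult}. The paths with exactly one Poisson event show that
  $\ee^{A^\sigma}(x,*_1)\geq\ee^{-\kappa}\eta\,\nu(*_1)/4$ for all
  $x$. So, $M_T$ satisfies Doeblin's condition.

  Now, fix $\sigma$. The only row of $K$ that depends on $T$ is the
  one at $\rho$. It does so continuously in $\ell^1$, by dominated
  convergence. The sum in \eqref{eq:Qbar} is continuous in $T$ with
  respect to the norm, because $\sum_e\varepsilon_e<\infty$. The last
  claim thus follows from \eqref{eq:last}.
\end{proof}

\subsection{Embeddability and infinite branches}

We begin with the existence of an embedding, which is where the clocks
are used.

\begin{prop}\label{prop:yes}
  If\/ $T$ is ill-founded, one has\/ $M_T=\ee^Q$ with a regular Markov
  generator\/ $Q$.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:switch}, we can choose $\sigma$ with
  $\bQ^\sigma(\rho,v)>0$ for all $v\in\cW$. Write $A=A^\sigma$. Our
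  first step is to give each clock a new head. To the words $v$, we
  allot distinct even numbers $j$ with
  $2^{-j-2}\leq\bQ^\sigma(\rho,v)$. The remaining numbers are allotted
  to $*_1,*_2,\ldots$ in increasing order, so that $*_i$ receives a
  number $j\geq i$. If $x_j$ denotes the state that receives $j$, the
  sets $\{x_j\}\sqcup H_j$ form a partition of $\Sigma$.

  For distinct $x,y\in\Omega$, we have $A(x,y)\geq Z(x,y)+\nu(y)$. For
  $v\in\cW$ and $y\in\Omega$, we have $A(v,y)=\eta\,\nu(y)/2$ and
  $A(y,v)=\bQ^\sigma(\rho,v)$. With (G1), \eqref{eq:qj} and
  \eqref{eq:nu}, this gives
\[
  A(x_j,h) \, \geq \, c_j\,|a_j(h)| \quad\text{and}\quad
  A(h,x_j) \, \geq \, 2^{-j-2} \, \geq \, |b_j(h)|/c_j
  \qquad\text{for } h\in H_j .
\]
  With respect to our partition of $\Sigma$, we define
\[
  B \, = \, \bigoplus_{j\in\NN}\left[\begin{pmatrix}
  0 & c_j\,a_j \\ b_j/c_j & D_j \end{pmatrix}
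  -(q_j+\kappa)\one\right].
\]
  Then, $|B(x,y)|\leq A(x,y)$ for all distinct $x,y\in\Sigma$.
  Moreover, $\gr(D_j)\leq q_j$ implies
  $B(x,x)\leq Z(x,x)-\kappa\leq A(x,x)$ for all $x\in\Sigma$.
  Consequently, $Q=\langle A,B\rangle$ is a Markov generator on $S$.

  Choose finite sets $F_d$ that increase to $S_0$ such that
  $F_d\cap\Sigma$ is the union of the sets
  $\{x_j\}\sqcup(H_j\cap X^{(j)}_d)$ with $j\leq d$. By
  \eqref{eq:mult}, the restriction of $tQ$ to the states $(x,s)$ with
  $x\in F_d$ has the exponential
\[
  \bigl\langle \exp(tA|_{F_d}),\,\exp(tB|_{F_d\cap\Sigma})\bigr\rangle .
\]
  The second component drops out when one sums over the sign of the
  target state. Since $A$ is regular, Fact~\ref{fact:trunc} thus shows
  that $Q$ is regular as well. For $t=1$, the second component tends
  to $0$ entrywise by (G3), because the $j$-th block of $B$ differs
  from the $j$-th clock only by a diagonal similarity and a multiple
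  of $\one$. Hence, $\ee^Q=\langle\ee^A,0\rangle=M_T$.
\end{proof}

For the converse, we make no assumption on the semigroup.

\begin{prop}\label{prop:no}
  If\/ $M_T$ is embeddable, the tree\/ $T$ is ill-founded.
\end{prop}

\begin{proof}
  Let $M=M_T=P_1$ for a Markov semigroup on $S$. We call
  $\{(x,s)\in S : [x]=z\}$ the \emph{fibre} over $z\in\bS$. For a real
  $\varphi\in\ell^\infty(S)$, let $\osc(\varphi)$ be the supremum of
  the differences of $\varphi$ within fibres. The integral in
  \eqref{eq:last} has equal rows within each fibre, and $Z$ preserves
  the fibres, so
\[
  \osc(M\varphi) \, \leq \, \ee^{-\kappa}\,\osc(\varphi).
\]
  By \eqref{eq:lump}, $M$ acts as $\bM$ on the functions that are
  constant on fibres, and $\|\bM^{-1}\|\leq\ee^{14}$. Such a function
  can thus be written as $\varphi=M^n\varphi_n$ with
  $\|\varphi_n\|_\infty\leq\ee^{14n}\|\varphi\|_\infty$. Hence,
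\[
  \osc(P_t\varphi) \, = \, \osc(M^nP_t\varphi_n) \, \leq \,
  2\,\ee^{(14-\kappa)n}\|\varphi\|_\infty
  \, \xrightarrow{\,n\to\infty\,} \, 0 .
\]
  So, the probability under $P_t$ to be in a given fibre depends only
  on the fibre of the initial state. These probabilities form a Markov
  semigroup on $\bS$ that embeds $\bM$. By
  Proposition~\ref{prop:rigid}, it equals $\exp(t\bQ^\sigma)$ for some
  $\sigma$. In view of Lemma~\ref{lem:switch}, it suffices to show
  $\bQ^\sigma(\rho,v)>0$ for all $v\in\cW$.

  Suppose that $\bQ^\sigma(\rho,v)=0$. By \eqref{eq:rows}, we then
  have $\bQ^\sigma(z,v)=0$ for all $z\in\{\rho\}\cup\cW$ with
  $z\ne v$. Uniformly in these $z$, this implies
\begin{equation}\label{eq:second}
  \exp(h\bQ^\sigma)(z,v) \, \leq \, \ee^{14h}-1-14h \, = \, O(h^2)
  \qquad\text{as } h\searrow0 .
\end{equation}
  Consider $\psi_t=(\delta_{(v,1)}-\delta_{(v,-1)})P_t$ and
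  $u(t)=\psi_t(v,1)$. Clearly, $\|\psi_t\|_1\leq2$ and $|u(t)|\leq1$.
  The entries of $\psi_t$ add up to $0$ on every fibre. In particular,
  $\psi_t(v,-1)=-u(t)$, and $\psi_t$ vanishes on all singleton fibres,
  so it is supported on the fibres over $\{\rho\}\cup\cW$. In
\[
  u(t+h) \, = \sum_{\xi\in S}\psi_t(\xi)\,P_h\bigl(\xi,(v,1)\bigr),
\]
  the fibre over $v$ contributes $u(t)\,u(h)$. All other fibres
  together contribute $O(h^2)$ by \eqref{eq:second}, uniformly in $t$.
  Iteration gives $u(t)=\lim_{n\to\infty}u(t/n)^n$, and thus
  $u(1)=u(1/k)^k$ for all $k\in\NN$. Since $u(1/k)\to1$, we obtain
  $u(1)>0$. But the rows of $M$ at $(v,1)$ and $(v,-1)$ are equal, so
  $u(1)=0$, which is a contradiction.
\end{proof}

This brings us to our main result.

\begin{theorem}\label{thm:main}
  Let\/ $S$ be countably infinite. Then, the embeddable matrices form
  a complete analytic subset of\/ $\cM(S)$, which is therefore not a
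  Borel set.

  More precisely, there is a continuous mapping\/ $T\mapsto M_T$ from
  the trees to the strictly positive, uniformly ergodic and infinitely
  divisible matrices in\/ $\cM(S)$ for which the following statements
  are equivalent.
\begin{enumerate}\itemsep=2pt
\item The tree\/ $T$ has an infinite branch.
\item $M_T$ is embeddable.
\item $M_T=\ee^Q$ holds for some regular Markov generator\/ $Q$.
\end{enumerate}
  In particular, even within this class of matrices, no Borel
  condition characterises either form of embeddability.
\end{theorem}

\begin{proof}
  After relabelling, we may use the set $S$ from above. The second
  assertion then follows from Lemma~\ref{lem:MT} together with
  Propositions~\ref{prop:yes} and \ref{prop:no}.

  By \eqref{eq:cont}, a matrix $M$ is embeddable if and only if there
  are $P_r\in\cM(S)$, for rational $r>0$, with $P_1=M$,
  $P_{r+s}=P_rP_s$ and $\lim_{r\searrow0}P_r(x,x)=1$ for all $x$.
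  These are Borel conditions on a countable product of copies of
  $\cM(S)$, so the embeddable matrices form an analytic set. It is
  complete by Fact~\ref{fact:trees}. Finally, a Borel condition as in
  the last claim would make the set of ill-founded trees Borel, which
  it is not.
\end{proof}

\begin{remark}
  The tree that consists of the empty word alone gives a strictly
  positive, positive recurrent and infinitely divisible matrix that is
  not embeddable. So, Corollary~\ref{coro:King} fails without the
  assumption on the rows. This assumption is not necessary for
  embeddability either, as any ill-founded tree shows. Both directions
  of Fact~\ref{fact:King} thus depend on finiteness in an essential
  way. \exend
\end{remark}

\begin{remark}
  Eisner and Radl \cite{ER} ask which positive operators embed into a
  positive, strongly continuous semigroup. If $(P_t)_{t\geq0}$ is such
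  a semigroup on $\ell^1$ with $P_1=M_T$, the bounded vector
  $P_t\bone$ is fixed by $M_T$, and hence constant. The constant is
  continuous and multiplicative in $t$, and equals $1$ for $t=1$, so
  the semigroup is Markov. By Theorem~\ref{thm:main}, their question
  has no Borel answer on $\ell^1$ either. \exend
\end{remark}

For irreducible matrices, Theorems~\ref{thm:criterion} and
\ref{thm:main} show that a criterion of Kingman's kind exists when the
rows are distinct, and that no Borel criterion exists without this
restriction. We have not settled the case of reducible matrices with
distinct rows and no state from which all others are accessible. The
proof of Theorem~\ref{thm:criterion} may then require infinitely many
constants $\vartheta$, and we do not know whether the resulting
condition is Borel. It would also be interesting to know whether
Theorem~\ref{thm:main} remains true for reversible matrices, when the
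embedding itself is not required to be reversible.

\begin{thebibliography}{99}

\bibitem{And}
W.J.~Anderson,
\textit{Continuous-Time Markov Chains},
Springer, New York (1991).

\bibitem{BBS}
E.~Baake, M.~Baake and J.~Sumner,
Recombination in discrete and continuous time from the viewpoint of
Markov embedding,
\textit{preprint} (2026), arXiv:2609.04849.

\bibitem{BS}
M.~Baake and J.~Sumner,
Embedding of Markov matrices for $d\leq4$,
\textit{J. Math. Biol.} \textbf{89} (2024), 23.

\bibitem{CFR}
M.~Casanellas, J.~Fern\'{a}ndez-S\'{a}nchez and J.~Roca-Lacostena,
The embedding problem for Markov matrices,
\textit{Publ. Mat.} \textbf{67} (2023), 411--445.

\bibitem{Chung}
K.L.~Chung,
\textit{Markov Chains with Stationary Transition Probabilities},
Springer, Berlin (1960).

\bibitem{CEW}
T.S.~Cubitt, J.~Eisert and M.M.~Wolf,
The complexity of relating quantum channels to master equations,
\textit{Commun. Math. Phys.} \textbf{310} (2012), 383--418.

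\bibitem{ER}
T.~Eisner and A.~Radl,
Embeddability of real and positive operators,
\textit{Linear Multilinear Algebra} \textbf{70} (2022), 3747--3767.

\bibitem{Elfving}
G.~Elfving,
Zur Theorie der Markoffschen Ketten,
\textit{Acta Soc. Sci. Fennicae A} \textbf{2} (1937), 1--17.

\bibitem{FRW}
M.~Foreman, D.J.~Rudolph and B.~Weiss,
The conjugacy problem in ergodic theory,
\textit{Ann. Math.} \textbf{173} (2011), 1529--1586.

\bibitem{Greg}
A.~Gregosiewicz,
The Markov group conjecture and the Huijsmans--de Pagter problem,
\textit{preprint} (2026), arXiv:2612.21502.

\bibitem{Heyer}
H.~Heyer,
\textit{Probability Measures on Locally Compact Groups},
Springer, Berlin (1977).

\bibitem{HP}
E.~Hille and R.S.~Phillips,
\textit{Functional Analysis and Semi-Groups}, rev.\ ed.,
Amer. Math. Soc., Providence, RI (1957).

\bibitem{KM}
S.~Karlin and J.~McGregor,
Embeddability of discrete time simple branching processes into
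continuous time branching processes,
\textit{Trans. Amer. Math. Soc.} \textbf{132} (1968), 115--136.

\bibitem{Kechris}
A.S.~Kechris,
\textit{Classical Descriptive Set Theory},
Springer, New York (1995).

\bibitem{King}
J.F.C.~Kingman,
The imbedding problem for finite Markov chains,
\textit{Z. Wahrscheinlichkeitsth. Verw. Geb.} \textbf{1} (1962),
14--24.

\bibitem{KingRP}
J.F.C.~Kingman,
\textit{Regenerative Phenomena},
Wiley, London (1972).

\bibitem{Run}
J.Th.~Runnenburg,
On K.L.~Chung's problem of imbedding a time-discrete Markov chain in a
time-continuous one for finitely many states~I,
Report S~299, Mathematisch Centrum, Amsterdam (1962).

\bibitem{Speak}
J.M.O.~Speakman,
Two Markov chains with a common skeleton,
\textit{Z. Wahrscheinlichkeitsth. Verw. Geb.} \textbf{7} (1967), 224.

\bibitem{Voll}
F.~V\"{o}llering,
Markov process representation of semigroups whose generators include
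negative rates,
\textit{Electron. Commun. Probab.} \textbf{25} (2020).

\end{thebibliography}

\end{document}
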